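\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\InMIS}{\textnormal{\textsc{InMIS}}}

\title{A Simple Local Computation Algorithm for Set Cover\\
via One Greedy Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider set systems in which sets have at most $s$ elements and elements lie in at most $t$ sets. Grunau, Mitrovi\'c, Rubinfeld and Vakilian [SODA'20] proved that a cover of expected size $O(\log s)$ times the fractional optimum can be accessed by a Local Computation Algorithm (LCA) with $s^{O(\log s)}t^{O(\log s\cdot(\log\log s+\log\log t))}$ queries. We give a short, self-contained proof of this theorem. It also yields the better bound $t^{O(\log s)}$, recently obtained by Mitrovi\'c, Ramachandran, Rubinfeld and Singhal.

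We read the cover off a single random greedy maximal independent set in an auxiliary graph of degree $t^{O(\log s)}$. The algorithm has no stages and no sparsification, and its analysis uses no concentration bounds.
\end{abstract}

\section{Introduction}

An instance of set cover consists of a universe $\cE$ of $n$ elements and a family $\cS$ of subsets whose union is $\cE$. The task is to cover $\cE$ with as few of these sets as possible. We assume that every set has at most $s$ elements and every element belongs to at most $t$ sets, where $s,t\ge2$. The greedy algorithm uses $O(\log s)\cdot\OPT$ sets, where $\OPT$ is the minimum value of a fractional cover~\cite{Joh74,Lov75}. A \emph{local computation algorithm} (LCA)~\cite{RTVX11,ARVX12} has to tell whether one given set belongs to such a cover after inspecting only a small part of the instance.

\paragraph{Local versions of the greedy algorithm.}
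Nguyen and Onak~\cite{NO08} simulated the greedy algorithm locally by means of random orders. Yoshida, Yamamoto and Ito~\cite{YYI12} lowered the cost to $(st)^{O(s)}$ queries through their average-case analysis of the random greedy maximal independent set (MIS). Their algorithm computes one MIS for each possible set size.

\paragraph{Sparsifying distributed algorithms.}
The reduction of Parnas and Ron~\cite{PR07}, applied to the distributed algorithm of Kuhn, Moscibroda and Wattenhofer~\cite{KMW06}, gives $(st)^{O(\log s\log t)}$ queries. Grunau, Mitrovi\'c, Rubinfeld and Vakilian~\cite[Theorem~1]{GMRV20} improved this to
\begin{equation}\label{eq:old}
s^{O(\log s)}\,t^{O(\log s\cdot(\log\log s+\log\log t))}.
\end{equation}
They recursively sparsify an algorithm with $\log s\cdot\log t$ rounds, and couple the sparsified and original executions outside a collection of bad events.

The closest later work is by Mitrovi\'c, Ramachandran, Rubinfeld and Singhal~\cite{MRRS26}, who reach $t^{O(\log s)}$ queries. They start from a pruned simulation of the same rounds, which gives a fractional cover with $\exp(\tilde O(\log s\log t))$ queries. They then weaken the invariants, correct earlier rounds retroactively, and adapt the result to integral covers. They also note that the algorithm of~\cite{YYI12} can be modified to estimate the optimum within a factor $O(\log s)$ using $(st)^{O(\log s)}$ queries.

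The LCAs of \cite{GMRV20,MRRS26} both have to control estimation errors across many rounds. This raises a question.
\begin{quote}
\emph{Can the same guarantees be obtained without simulating these rounds at all?}
\end{quote}
We show that one random greedy MIS is enough.

\begin{theorem}\label{thm:main}
Set cover has an LCA that makes $t^{O(\log s)}$ queries in the worst case, and whose answers always form a cover, of expected size at most $(8\ln s+3)\cdot\OPT$.
\end{theorem}

Since $t^{O(\log s)}$ is within the bound~\eqref{eq:old}, this gives the main theorem of~\cite{GMRV20} in full. The query bound is that of~\cite{MRRS26}; our contribution is the proof. It consists of three short lemmas and a cutoff argument, and assumes no result from the papers above.

\subsection{The Local Computation Model}

We work in the model of~\cite{GMRV20}. The bounds $s$ and $t$ are known. A \emph{query} returns the $i$-th element of a given set, or the $i$-th set containing a given element.

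\begin{definition}
An LCA for set cover receives a set $S\in\cS$, makes queries, reads a shared random tape, and answers yes or no. Its answer is a function of $S$, the instance and the tape. For every tape, the sets answered yes must cover $\cE$. Its query complexity is the maximum number of queries over all instances, sets and tapes.
\end{definition}

As in~\cite{GMRV20}, only queries are counted, and we use fully independent randomness. We take the tape to supply uniform numbers from $[0,1]$.

\subsection{Roadmap and Technical Contributions}

\paragraph{A greedy choice from a random order (Section~\ref{sec:base}).}
Let every set submit one \emph{bid} for each choice of $k$ of its items, and scan all bids in random order. A set with $d$ free items has $\binom dk$ bids that can still be accepted, so the next accepted bid is biased towards large sets. For $k\approx\log t$, this bias is as good as the greedy rule up to a constant factor (Lemma~\ref{lem:step}).

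\paragraph{Making conflicts symmetric (Section~\ref{sec:base}).}
If an accepted bid used up its whole set, one bid could block another without being blocked by it. We therefore let it use up only its own $k$ items, and buy the set with probability $k/d$. The accepted bids then form a random greedy MIS of an undirected graph. The items are \emph{tokens}, $ks$ for each element. With this many tokens, an element is unlikely to run out of them before a set containing it is bought (Lemma~\ref{lem:cover}).

\paragraph{Local simulation (Section~\ref{sec:lca}).}
On average, deciding membership in a random greedy MIS takes a number of recursive calls linear in the degree (Lemma~\ref{lem:mis}). Our graph has degree $s^{O(k)}t=t^{O(\log s)}$. A set whose computation runs too long simply joins the cover.

\paragraph{Sources of the ideas.}
Lemma~\ref{lem:mis} is due to Yoshida, Yamamoto and Ito~\cite{YYI12}. Our proof of it is the potential argument of Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM24,DMM26}, with their paths collected into counters. Cutting off long computations is standard; see, e.g.,~\cite{LRY17,DMM24}. A smoothed greedy choice appears in the private set cover algorithm of Gupta et al.~\cite{GLMRT10}. Token counts play the part of multiplicative weights, as in~\cite{You95}, and buying a set with probability equal to a fractional increment is also done in~\cite{MRRS26}. To our knowledge, the reduction to a single MIS through tokens and bids is new.

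\section{Preliminaries}

\paragraph{Notation.}
We write $\log$ for $\log_2$ and $y_+$ for $\max(y,0)$. Empty sets are answered no and otherwise ignored, so $|\cS|\le nt$. Fix an optimal fractional cover $x$. It satisfies
\[
0\le x_S\le1,\qquad \sum_{S\ni e}x_S\ge1\ \text{ for all }e\in\cE,\qquad \sum_Sx_S=\OPT.
\]
Summing the covering constraints gives $n\le s\cdot\OPT$.

\paragraph{Tokens and bids.}
Let $k=\lceil\log t\rceil+2$, so that $2^{k-1}\ge2t$. Each element $e$ has $ks$ \emph{tokens} $(e,1),\dots,(e,ks)$. The tokens of a set are the tokens of its elements. A \emph{bid} of $S$ is a pair $(S,A)$, where $A$ consists of $k$ distinct tokens of $S$. The tape assigns to each bid $b$ a \emph{rank} and a \emph{coin} $\xi_b$, all independent and uniform in $[0,1]$. Ties between ranks, which have probability zero, are broken by name.

\section{The Base Algorithm}\label{sec:base}

Algorithm~\ref{alg:base} defines a cover globally. All tokens are initially \emph{free}, and $d(S)$ is the current number of free tokens of $S$. A bid $(S,A)$ is \emph{available} if every token in $A$ is free. Adding a set to $\cC_1$ has no effect on tokens or bids.

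\begin{algorithm}[ht]
\caption{A set cover from one scan of the bids.}\label{alg:base}
$\cC_1\gets\emptyset$\;
\For{each bid $b=(S,A)$, in increasing order of rank}{
  \If{$b$ is available}{
    \lIf{$\xi_b\le k/d(S)$}{add $S$ to $\cC_1$}
    \emph{accept} $b$: the tokens in $A$ stop being free\;
  }
}
$\cC_2\gets\{\text{the first set containing }e \;:\; e\text{ is not covered by }\cC_1\}$\label{line:patch}\;
\Return $\cC=\cC_1\cup\cC_2$\;
\end{algorithm}

\subsection{Correctness}

By line~\ref{line:patch}, $\cC$ is a cover for every choice of ranks and coins.

\subsection{Analysis of the Approximation Guarantee}

\begin{theorem}\label{thm:approx}
The output of Algorithm~\ref{alg:base} satisfies $\E|\cC|\le(8\ln s+2)\cdot\OPT$.
\end{theorem}

Call each acceptance a \emph{step}, and condition on the scan up to the end of the previous step. No available bid has been scanned yet, since it would have been accepted and become unavailable. Hence the next accepted bid, if there is one, is uniform among the available bids. A step can thus be described as follows.
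\begin{enumerate}
\item A set $S$ is drawn with probability proportional to $\binom{d(S)}k$. In particular, $d(S)\ge k$.
\item A uniformly random $k$-subset $A$ of the free tokens of $S$ is removed.
\item Independently of $A$ given $S$, the set $S$ is added to $\cC_1$ with probability $k/d(S)$.
\end{enumerate}
Here and below, $d$ is evaluated at the start of the step. The theorem follows from two lemmas.

\begin{lemma}\label{lem:step}
If a step starts with $N\ge2k\cdot\OPT$ free tokens in total, then the set $S$ that it draws satisfies $\E[1/d(S)]\le4\,\OPT/N$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Each element is left uncovered by $\cC_1$ with probability at most $2/s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
There are $ksn$ tokens, and each step removes exactly $k$. So for each $j\in\{1,\dots,sn\}$, at most one step starts with $kj$ free tokens. It adds a set with probability at most $\min(1,4\,\OPT/j)$. This is trivial for $j<2\,\OPT$, and follows from Lemma~\ref{lem:step} otherwise. Since $sn\le s^2\,\OPT$ and $s\ge2$,
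\[
\E|\cC_1|\le\int_0^{s^2\OPT}\min\Bigl(1,\frac{4\,\OPT}{y}\Bigr)\,dy
=4\,\OPT\Bigl(1+\ln\frac{s^2}4\Bigr)\le8\ln s\cdot\OPT.
\]
By Lemma~\ref{lem:cover}, $\E|\cC_2|\le2n/s\le2\,\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $a=N/(2\,\OPT)\ge k$. The step draws $S$ with probability proportional to $g_S=k!\binom{d(S)}k$, and
\[
(d(S)-k)_+^k\le g_S\le d(S)^k.
\]
Every token is fractionally covered by $x$, so $\sum_Sx_Sd(S)\ge N=2a\cdot\OPT$. The function $y\mapsto(y-k)_+^k$ is convex and nondecreasing. Using $x_S\le1$, and then Jensen's inequality with weights $x_S/\OPT$, we get
\[
\sum_Sg_S\ \ge\ \sum_Sx_S\,(d(S)-k)_+^k\ \ge\ \OPT\cdot(2a-k)^k\ \ge\ \OPT\cdot a^k\ =\ \frac N2\,a^{k-1}.
\]
Every token belongs to at most $t$ sets, so $\sum_Sd(S)\le tN$. By Jensen's inequality again,
\[
\Bigl(\E\frac1{d(S)}\Bigr)^{k-1}
\le\E\frac1{d(S)^{k-1}}
=\frac{\sum_{S:\,d(S)\ge k}g_S/d(S)^{k-1}}{\sum_Sg_S}
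\le\frac{\sum_Sd(S)}{\sum_Sg_S}
\le\frac{2t}{a^{k-1}}
\le\Bigl(\frac2a\Bigr)^{k-1}.
\]
Thus $\E[1/d(S)]\le2/a=4\,\OPT/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Fix an element $e$, let $c$ be its current number of free tokens, and define
\[
Z=\frac{\mathbf 1[e\text{ is not covered by the current }\cC_1]}{c+k}.
\]
We claim that no step increases $Z$ in expectation. Condition on the past and on the drawn set $S$. If $e$ is already covered, or $e\notin S$, or $c=0$, then $Z$ cannot increase. Otherwise, let $X$ be the number of tokens of $e$ in $A$. Then $\E X=ck/d(S)$. Since $X\le k$,
\[
\frac{c+k}{c-X+k}=1+\frac X{c-X+k}\le1+\frac Xc.
\]
Independently of $X$, the element stays uncovered with probability $1-k/d(S)$. Hence the new value $Z'$ satisfies
\[
\E Z'\le\Bigl(1-\frac k{d(S)}\Bigr)\Bigl(1+\frac k{d(S)}\Bigr)Z\le Z,
\]
as claimed.

Initially $Z=1/(ks+k)$. The scan ends after at most $sn$ steps with no bid available. At that point $c<k$, because $e$ belongs to some set, and so $Z\ge1/(2k)$ if $e$ is uncovered. This event therefore has probability at most $2k/(ks+k)\le2/s$.
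\end{proof}

\section{Simulating the Base Algorithm Locally}\label{sec:lca}

Given a graph with ordered vertices, its \emph{greedy MIS} is built by scanning the vertices and taking each one that has no neighbor taken earlier. Let $H$ be the graph on the bids, ordered by rank, in which two distinct bids are adjacent if they share a token. The accepted bids are exactly the greedy MIS of $H$.

\subsection{The Recursive Oracle}

Algorithm~\ref{alg:mis}, from~\cite{NO08}, decides membership in the greedy MIS of any graph. Its correctness follows by induction along the order.

\begin{algorithm}[ht]
\caption{$\InMIS(v)$}\label{alg:mis}
\For{each neighbor $u$ of $v$ that precedes $v$, from earliest to latest}{
  \lIf{$\InMIS(u)$}{\Return false}
}
\Return true\;
\end{algorithm}

Let $T(v)$ be the number of calls in the recursion tree of $\InMIS(v)$, counting the root and counting repeated calls separately.

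\begin{lemma}[\cite{YYI12}]\label{lem:mis}
If the vertices of a graph are in uniformly random order, then
\[
\E\sum_vT(v)\le\sum_v\bigl(1+\deg(v)\bigr).
\]
\end{lemma}

\begin{proof}
Reveal the vertices one at a time, in order. A vertex is \emph{live} if it is unrevealed and none of its revealed neighbors is in the greedy MIS. An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices with $u$ unrevealed and $v$ live. Arcs can disappear but never appear. Observe that $\InMIS(v)$ directly calls $\InMIS(u)$ if and only if $(u,v)$ is an arc just before $u$ is revealed.

Give each vertex $v$ a counter $w(v)$, initially $1$. When a vertex $y$ is revealed, add $w(y)$ to $w(v)$ for every pair $(y,v)$ that was an arc just before. By induction, $w(v)=T(v)$ from the moment $v$ is revealed. The potential
\[
\Phi=\sum_vw(v)+\sum_{\text{arcs }(u,v)}w(u)
\]
therefore starts at $\sum_v(1+\deg(v))$ and ends at $\sum_vT(v)$. It suffices to show that revealing the next vertex $y$ does not increase $\Phi$ in expectation.

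Below, arcs and counters refer to the state before $y$ is revealed. Let $P$ be the set of triples $(u,v,z)$ such that $(u,v)$ and $(v,z)$ are arcs and $u\ne z$. Revealing $y$ has the following effects.
\begin{itemize}
\item The arcs $(y,v)$ disappear. Their contribution to the second sum exactly pays for the growth of the first sum.
\item The term of a surviving arc $(v,z)$ grows by $w(y)$ if $(y,v)$ is an arc, and is otherwise unchanged. Survival implies $z\ne y$, so each such gain corresponds to a triple $(y,v,z)\in P$.
\item For each triple $(u,v,y)\in P$, the vertex $y$ is live and so joins the MIS. Then $v$ stops being live, and the arc $(u,v)$ disappears with its term $w(u)$. As $u\ne y$, this arc was not counted in the first item.
\end{itemize}
Any other disappearing arc only lowers $\Phi$. So the change in $\Phi$ is at most
\[
\sum_{(u,v,z)\in P}w(u)\,\bigl(\mathbf 1[y=u]-\mathbf 1[y=z]\bigr).
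\]
In each triple, $u$ and $z$ are both unrevealed, so they are equally likely to be $y$. The sum thus has expectation zero.
\end{proof}

\subsection{LCA Implementation and Query Complexity}\label{sec:impl}

Let $\Gamma(S)$ be the family of sets that intersect $S$, including $S$ itself, and let $\Gamma^2(S)=\bigcup_{S'\in\Gamma(S)}\Gamma(S')$. Then $|\Gamma(S)|\le st$ and $|\Gamma^2(S)|\le(st)^2$. Moreover, $S'\in\Gamma^2(S)$ if and only if $S\in\Gamma^2(S')$. The number of bids of a set is at most
\[
\binom{ks^2}k\le(3s^2)^k\le s^{4k}=:W.
\]
The neighbors of a bid of $S$ are bids of sets in $\Gamma(S)$. So $H$ has at most $ntW$ vertices, each vertex has $1+\deg\le stW$, and its neighbors can be listed with $\poly(st)$ queries.

The accepted bids of the sets in $\Gamma^2(S)$, with their ranks and coins, determine whether $S\in\cC$. Indeed, let $S'\in\Gamma(S)$. Only bids of sets in $\Gamma(S')\subseteq\Gamma^2(S)$ can remove tokens of $S'$. We thus know $d(S')$ at each accepted bid of $S'$, and hence whether $S'\in\cC_1$. This tells us whether $S\in\cC_1$. It also tells us which elements of $S$ are uncovered by $\cC_1$, and hence whether $S\in\cC_2$.

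\begin{algorithm}[ht]
\caption{The LCA on input $S$, with budget $B=(st)^4W^2$.}\label{alg:lca}
Run $\InMIS$ in $H$ on every bid of every set in $\Gamma^2(S)$\;
As soon as this needs more than $B$ calls in total, recursive ones included, stop and answer yes\;
If the budget suffices, answer yes exactly when $S\in\cC$\;
\end{algorithm}

On every tape, Algorithm~\ref{alg:lca} makes at most $B\cdot\poly(st)=s^{O(k)}t^{O(1)}$ queries. Since $k=O(\log t)$ and $s^{\log t}=t^{\log s}$, this is $t^{O(\log s)}$.

\subsection{Approximation Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The query bound was shown in Section~\ref{sec:impl}. The sets answered yes are those of $\cC$ together with those that exceed the budget, so they always form a cover.

Let $R(S)$ be the number of calls that Algorithm~\ref{alg:lca} would make on $S$ with no budget. This is the sum of $T(b)$ over the bids $b$ of the sets in $\Gamma^2(S)$. Each bid occurs in this sum for at most $(st)^2$ sets $S$. By Lemma~\ref{lem:mis},
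\[
\E\sum_SR(S)\ \le\ (st)^2\cdot\E\sum_bT(b)\ \le\ (st)^2\cdot ntW\cdot stW\ =\ \frac ns\,B.
\]
At most $\sum_SR(S)/B$ sets exceed the budget, so their expected number is at most $n/s\le\OPT$. Adding the bound of Theorem~\ref{thm:approx} gives $(8\ln s+3)\cdot\OPT$.
\end{proof}

\begin{remark}
For an arbitrary integer $k\ge2$, the proof of Lemma~\ref{lem:step} gives $\E[1/d(S)]\le2(2t)^{1/(k-1)}\OPT/N$, and the rest of the argument is the same. The LCA then makes $s^{O(k)}t^{O(1)}$ queries, and its cover has expected size $O(t^{1/(k-1)}\log s)\cdot\OPT$.
\end{remark}

\end{document}
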